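\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\Ent}{\mathbf H}
\newcommand{\MI}{\mathbf I}
\newcommand{\KL}{\mathbf D}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\imp}{\operatorname{imp}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{On Ramsey universal edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-ordered graph is \emph{$(n,q)$-Ramsey universal} if, however its edges are colored with $q$ colors, one color contains all edge-ordered graphs on $n$ vertices. Fox and Li showed that $2^{O(n^2\log^2n)}$ vertices suffice when $q=2$, and that $2^{O_q(n^{2q-2}\log^qn)}$ suffice in general. We prove that for two colors the minimum number of vertices is $2^{\Theta(n\log n)}$. For an arbitrary number of colors we prove the upper bound $2^{O(n^2q\log q)}$. For fixed $q\ge3$, the best earlier bound, even for a single edge-ordered graph, was $2^{O(n^4\log n)}$.
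\end{abstract}

\section{Introduction}

For a graph $F$, let $r(F;q)$ be the least $N$ for which every $q$-coloring of the edges of $K_N$ has a monochromatic copy of $F$. We study the version of this problem in which the edges are ordered.

An \emph{edge-ordered graph} is a graph together with a linear order on its edge set, and copies are required to respect this order. The \emph{edge-ordered Ramsey number} $r_{\edge}(H;q)$ is the least number of vertices in an edge-ordered graph $G$ all of whose $q$-edge-colorings have a monochromatic copy of $H$. These numbers were introduced, and shown to be finite, by Balko and Vizer \cite{BV}. Finiteness is also a consequence of work of Hubi\v cka and Ne\v set\v ril \cite{HN}.

Call $G$ \emph{$(n,q)$-Ramsey universal} if in every $q$-coloring of its edges some color contains every edge-ordered graph on $n$ vertices. Let $u(n;q)$ be the least number of vertices of such a $G$, so that $r_{\edge}(H;q)\le u(n;q)$ whenever $H$ has $n$ vertices. Fox and Li gave the first bounds of single exponential type.

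\begin{theorem}[\cite{FL}]
We have $u(n;2)\le 2^{100n^2\log^2n}$, and $u(n;q)\le 2^{8^{q+1}n^{2q-2}\log^qn}$ for all $q\ge2$.
\end{theorem}

They also observed that $u(n;q)\ge 2^{\Omega(n\log n)}$. Indeed, a graph on $N$ vertices containing all $\binom n2!$ orderings of $K_n$ satisfies $N^n\ge\binom n2!$. Our first result shows that this lower bound is the truth for two colors.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that $u(n;2)\le n^{Cn}$ for all $n$. Hence $u(n;2)=2^{\Theta(n\log n)}$.
\end{theorem}

For more colors, the best known bound on $r_{\edge}(H;q)$ is due to Balko and Gli\v si\'c \cite{BG}, whose results also cover hypergraphs. If $H$ has $n$ vertices, $m$ edges and underlying graph $F$, they proved with hypergraph containers that $r_{\edge}(H;q)\le r(F;q)^{O_q(m^2)}$ and that $r_{\edge}(H;q)\le 2^{O_q(n^4\log n)}$. We lower the exponent from $O_q(m^2)$ to $O(n)$. Moreover, our copies are induced, and one color serves all orderings of $F$.

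\begin{theorem}\label{thm:multi}
There is an absolute constant $C$ such that the following holds. Let $q\ge2$ and let $F$ be a graph with $n$ vertices and at least two edges. There is an edge-ordered graph $G$ on at most $r(F;q)^{Cn}$ vertices such that, in every $q$-coloring of the edges of $G$, some color contains a copy of every edge-ordering of $F$, and these copies are induced in $G$.
\end{theorem}

Taking $F=K_n$ and using the classical bound $r(K_n;q)\le q^{qn}$, we obtain an exponent in which the power of $n$ is $2$ for every $q$.

\begin{corollary}\label{cor:multi}
For $q\ge2$ and every edge-ordered graph $H$ on $n$ vertices,
\[
r_{\edge}(H;q)\le u(n;q)\le 2^{Cn^2q\log q}.
\]
\end{corollary}

Unlike Theorem~\ref{thm:two}, Corollary~\ref{cor:multi} does not match the lower bound. We return to this in Section~\ref{sec:conclusion}.

\vspace{1em}
\noindent\textbf{Organization of the paper.}
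Section~\ref{sec:prelim} contains notation, a regularity lemma and a counting lemma. Section~\ref{sec:outline} describes the proofs and their sources. Section~\ref{sec:host} sets up the host graphs used for both theorems. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two} and Theorem~\ref{thm:multi} in Section~\ref{sec:multi}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\log$ for the base $2$ logarithm and $[n]=\{1,\dots,n\}$. For nonempty vertex sets $U,V$ of a graph, not necessarily disjoint, $e(U,V)$ is the number of adjacent pairs in $U\times V$, and $d(U,V)=e(U,V)/(|U||V|)$ is the \emph{density}. A \emph{cylinder} is a nonempty product of sets, and a \emph{rectangle} is a cylinder with two factors.

A distribution on tuples $(v_1,\dots,v_n)\in\Omega^n$ is \emph{$\Lambda$-spread} if
\[
\Pr[v_i=w_i\text{ for all }i\in I]\le(\Lambda/|\Omega|)^{|I|}\qquad\text{for all }I\subset[n]\text{ and }w\in\Omega^I.
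\]
This is the notion used in \cite{FKNP}, up to normalization.

Entropy $\Ent$, mutual information $\MI$ and relative entropy $\KL$ are taken with natural logarithms. We use Pinsker's inequality $\|P-Q\|_1\le\sqrt{2\KL(P\|Q)}$ and two standard forms of \emph{superadditivity}. If $Q$ is a product measure, then $\KL(P\|Q)$ is at least the sum of the relative entropies of the marginals. If $Z_1,\dots,Z_k$ are independent, then $\sum_i\MI(Z_i;W)\le\MI(Z_1,\dots,Z_k;W)$.

The rest of this section is needed only for Theorem~\ref{thm:multi}.

\subsection{Regularity and stable pairs}

\begin{definition}
A rectangle $U\times V$ in a graph is \emph{$(p,\gamma)$-regular} if
\[
\big|e(U',V')-p|U'||V'|\big|\le\gamma|U||V|\qquad\text{for all }U'\subset U,\ V'\subset V.
\]
A pair $(U,V)$ of density $p$ is \emph{$(t,\gamma)$-stable} if, in every partition of $U\times V$ into at most $2^t$ rectangles, those which are not $(p,\gamma)$-regular cover at most $\gamma|U||V|$ pairs.
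\end{definition}

The following is a variant of the cylinder regularity lemma of Duke, Lefmann and R\"odl \cite{DLR}.

\begin{lemma}\label{lem:reg}
Let $g$ graphs on a vertex set $V$ be given, and let $\cK_0$ be a partition of $V^R$ into cylinders. There is a partition $\cK$ into cylinders refining $\cK_0$, with
\[
\log|\cK|\le\log|\cK_0|+(t+2)gR^2\gamma^{-4},
\]
such that all but a $\gamma$ fraction of $V^R$ lies in cylinders $U_1\times\dots\times U_R$ whose pairs $(U_i,U_j)$, $i<j$, are $(t,\gamma)$-stable in all $g$ graphs.
\end{lemma}

\begin{proof}
Choose the cylinder containing a uniformly random tuple $(u_1,\dots,u_R)$. The \emph{energy} of a partition is the sum of $\E d(U_i,U_j)^2$ over all $i<j$ and all $g$ graphs. It is at most $gR^2$. Each density is the conditional expectation of the indicator that $u_iu_j$ is an edge, so no term decreases under refinement.

Suppose a cylinder has an unstable pair $(U_i,U_j)$ of density $p$. Take a partition of $U_i\times U_j$ showing this, and cut each irregular rectangle into at most four, using sets which witness its irregularity. Inside such a rectangle, the new densities have mean square distance at least $\gamma^2$ from $p$. Thus we cut the cylinder into at most $2^{t+2}$ cylinders, and gain at least $\gamma^3$ times its measure in energy. As long as the conclusion fails, doing this to all unstable cylinders gains at least $\gamma^4$. There are therefore at most $gR^2\gamma^{-4}$ rounds.
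\end{proof}

\subsection{Counting lemma}

The usual counting lemma for $K_n$ at density $\delta$ needs regularity parameter about $\delta^n$. For stable pairs a fixed power of $\delta$ is enough.

\begin{lemma}\label{lem:count}
Let $n\ge2$, let $1/\delta\ge200n^4$ be an integer, and put $\gamma=\delta^6$ and $t=2n/\gamma$. For $1\le i<j\le n$, suppose that $(U_i,U_j)$ is $(t,\gamma)$-stable of density $p_{ij}\ge\delta$ in a graph $F_{ij}$. Then there is a random tuple $(v_1,\dots,v_n)\in U_1\times\dots\times U_n$, with $v_iv_j\in E(F_{ij})$ for all $i<j$, such that for all $I\subset[n]$ and all $(w_i)_{i\in I}$,
\[
\Pr[v_i=w_i\text{ for all }i\in I]\le2\prod_{i\in I}\frac{(2/\delta)^n}{|U_i|}.
\]
\end{lemma}

\begin{proof}
Adjacency between parts $i$ and $j$ refers to $F_{ij}$, and regular means $(p_{ij},\gamma)$-regular. Put $\ell=1/\gamma$ and $U_j^0=U_j$. For $k=1,\dots,n$, perform the following step.
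\begin{enumerate}
\item[(a)] If $U_i^{k-1}\times U_j^{k-1}$ is irregular for some $k\le i<j$, fail.
\item[(b)] Sample $z_1,\dots,z_\ell$ independently and uniformly from $U_k^{k-1}$, and let $v_k$ be a uniformly random term of this list. If $v_k$ has fewer than $(1-1/n)p_{kj}|U_j^{k-1}|$ neighbors in $U_j^{k-1}$ for some $j>k$, fail.
\item[(c)] For each $j>k$, divide $U_j^{k-1}$ into at most $2^\ell$ \emph{atoms} according to adjacency to $z_1,\dots,z_\ell$. Independently for each $j$, choose a uniformly random neighbor $y_j$ of $v_k$ in $U_j^{k-1}$, and let $U_j^k$ be its atom.
\end{enumerate}
All of $U_j^k$ is adjacent to $v_k$, so a successful run gives a tuple of the required kind. By regularity, each $j$ rules out at most an $n\gamma/\delta$ fraction of the choices for $v_k$. Hence a failure of type (b) has total probability at most $n^3\gamma/\delta$.

To treat (a), fix $i<j$. For $0\le k<i$, let $\phi_k$ be the largest fraction of $U_i^k\times U_j^k$ covered by irregular rectangles in a partition into at most $2^{t-2\ell k}$ rectangles. Set $\phi_k=0$ if one of the first $k$ steps fails. Stability gives $\phi_0\le\gamma$.

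Let $1\le k<i$, and condition on a history in which step $k$ passes (a). Put $P=p_{ki}p_{kj}$. For $(y,y')\in U_i^{k-1}\times U_j^{k-1}$, let $c(y,y')$ be the fraction of $U_k^{k-1}$ adjacent to both, and let $\hat c(y,y')$ be the corresponding fraction of the list $z_1,\dots,z_\ell$. The averages of $c$ and $c^2$ are densities of paths and of $4$-cycles. Replacing their edges by constants one at a time shows that $|\E c-P|\le2\gamma$ and $|\E c^2-P^2|\le4\gamma$. So $\E(c-P)^2\le8\gamma$. Since $\hat c$ has mean $c$ and variance at most $1/\ell$, we get
\[
\E_{z,y,y'}|\hat c-P|\le3\sqrt\gamma\le3\delta P.
\]
Given the list, the probability that (b) is passed and $(y_i,y_j)=(y,y')$ is at most
\[
\frac{\hat c(y,y')}{(1-1/n)^2P\,|U_i^{k-1}||U_j^{k-1}|}.
\]
Let $\psi(y,y')\in[0,1]$ be the resulting value of $\phi_k$. There are at most $2^{2\ell}$ products of two atoms, and combining their optimal partitions shows that the uniform average of $\psi$ is at most $\phi_{k-1}$. Using $\psi\hat c\le\psi P+|\hat c-P|$, we conclude that
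\[
\E\phi_k\le(1-1/n)^{-2}(\E\phi_{k-1}+3\delta).
\]
Thus $\E\phi_k\le16(\gamma+3n\delta)\le64n\delta$. If $U_i^k\times U_j^k$ is irregular then $\phi_k=1$. The process therefore fails with probability at most $64n^4\delta+n^3\gamma/\delta<1/2$.

Finally, let
\[
Z_k=\prod_{j\in I,\ j\le k}\mathbf 1[v_j=w_j]\prod_{j\in I,\ j>k}\frac{\mathbf 1[w_j\in U_j^k]}{|U_j^k|},
\]
with $Z_k=0$ after a failure. The vertex $v_k$ is uniform in $U_k^{k-1}$. In (c), an atom $A$ is chosen with probability at most $2|A|/(\delta|U_j^{k-1}|)$, independently for different $j$. So $\E Z_k\le(2/\delta)^{|I|}\E Z_{k-1}$. Conditioning on success completes the proof.
\end{proof}

\section{Proof outline of Theorems~\ref{thm:two} and \ref{thm:multi}}\label{sec:outline}

Edges are labeled by words of digits, ordered lexicographically. We look for a copy whose labels share a long prefix and then differ in the next digit. If labels were independent, every edge of the copy would pay for the prefix. In our host each vertex carries a random subtree of a fixed tree, and labels are read from nodes common to both ends of an edge. The prefix is then paid for only once per vertex. The host can be seen as an iterated random version of the incidence constructions used for induced Ramsey numbers by Kohayakawa, Pr\"omel and R\"odl \cite{KPR}.

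We first work in the very large graph containing all possible subtrees, and find spread distributions on monochromatic copies there. Lemma~\ref{lem:transfer} then produces a small host. Its proof is a finite form of the representation of exchangeable arrays \cite{Aldous}, obtained by the entropy conditioning argument used in \cite{RT,BH}.

For two colors, we start from the scheme of Erd\H{o}s and Hajnal \cite{EH}, adapted to edge-orderings in \cite{FL}: a failed greedy embedding gives a sparse pair, and nested sparse pairs give a nearly monochromatic multipartite graph. Suppose we have a nearly red $T$-partite graph. Only $n/T$ vertices need to be embedded in each part, so sparse pairs inside the parts are cheap. We use them to build a nearly blue multipartite graph with many more parts, discard the red one, and repeat with the colors exchanged. The costs form a convergent series. Alternating between colors in this way goes back to Sudakov \cite{Sudakov}; see also \cite{CFS}.

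For more colors, we apply the ordinary Ramsey theorem to $R$ vertices sharing a random leaf of the tree. As in \cite{BG}, the point is that a monochromatic copy of $F$ has only $qR^n$ possible positions and colors. At each node on the way to the leaf we take a partition into stable cylinders. The cylinder containing the $R$ vertices says almost nothing about the next digit. After $n+2$ levels, it follows that some position and color must have been available for many digits at once. Lemma~\ref{lem:count} then allows these digits to be assigned to the edges of $F$ in any order.

\section{The host graphs}\label{sec:host}

\subsection{From spread copies to small hosts}

A \emph{scheme} consists of a finite set $X$ of \emph{types}, a finite set $Y$ of \emph{tags}, and a rule which, given two types and a tag, returns either ``non-edge'' or a label from a linearly ordered set. The rule is symmetric in the two types. Assigning types to the elements of $[N]$ and tags to their pairs gives an edge-ordered graph, where ties between labels are broken arbitrarily.

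A \emph{blow-up} is a set $\Omega=X\times[k]$, the type of an element being its first coordinate. A \emph{$q$-coloring of $\Omega$} is a map $\binom\Omega2\times Y\to[q]$. Let $H$ be an edge-ordered graph on $[n]$. Distinct elements $v_1,\dots,v_n\in\Omega$ form a \emph{potential copy} of $H$ in color $c$ if tags can be chosen for their pairs so that the non-edges of $H$ become non-edges, while the edges of $H$ receive color $c$ and labels which strictly increase in the order of $H$.

\begin{lemma}\label{lem:transfer}
Let $n,q\ge2$ and $\Lambda\ge1$. Fix a scheme and a family $\mathcal H$ of edge-ordered graphs on $[n]$. Suppose that every $q$-coloring of every blow-up has a color $c$ such that, for each $H\in\mathcal H$, the potential copies of $H$ in color $c$ support a $\Lambda$-spread distribution. Then there is an edge-ordered graph on $(qn\Lambda|Y|^n)^{O(1)}$ vertices such that, in every $q$-coloring of its edges, some color contains an induced copy of every $H\in\mathcal H$.
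\end{lemma}

\begin{proof}
Let $g=\lceil2n\Lambda|Y|^n\rceil$. Let $h$ be the maximum of $(n^3+2)ng$, $q|Y|$ and a large absolute constant, and put $N=h^{17}$. A \emph{configuration} on a set assigns a type to each element, and a tag and a color to each pair. It is \emph{good} if some color contains an induced copy of every $H\in\mathcal H$ with strictly increasing labels, and \emph{bad} otherwise. Given a colored blow-up, a \emph{sample} consists of $h$ independent uniform elements of $\Omega$, with an independent uniform tag for each pair of indices. If its elements are distinct, it defines a configuration on $[h]$.

\medskip\noindent\textbf{Step 1.} \emph{For every colored blow-up, the probability that a sample has distinct elements and is bad is at most $1/4$.}

Let $c$ be the color from the hypothesis. Fix $H$, its distribution $\nu$, and suitable tags for each potential copy. Take $n$ disjoint lists of $g$ sample indices. For a choice of one index from each list, carrying the tuple $v$, record $|\Omega|^n|Y|^{\binom n2}\nu(v)$ if the tags are those fixed for $v$, and $0$ otherwise. Let $Z$ be the average of the $g^n$ recorded values, so $\E Z=1$. If two choices agree in exactly the coordinates $I$, their values have expected product at most
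\[
|Y|^{\binom{|I|}2}|\Omega|^{|I|}\sum_w\nu_I(w)^2\le(\Lambda|Y|^n)^{|I|},
\]
where $\nu_I$ is the marginal of $\nu$. Hence $\E Z^2\le(1+\Lambda|Y|^n/g)^n\le2$, and $\Pr[Z>0]\ge1/2$. The sample allows $n^3+2$ independent trials, and $|\mathcal H|\le n^{n^2}\le2^{n^3}$. A union bound finishes this step.

\medskip\noindent\textbf{Step 2.} \emph{If no assignment of types and tags on $[N]$ gives the desired graph, then some colored blow-up contradicts Step 1.}

Choose types $x_i$ and tags $y_{ij}$ on $[N]$ uniformly, add colors $\chi_{ij}$ making the configuration bad, and apply a uniformly random permutation of $[N]$. The resulting law is permutation invariant, its types and tags are independent and uniform, and its restriction to $[h]$ is always bad. Write $\omega_{ij}=(y_{ij},\chi_{ij})$, which takes at most $h$ values.

Take disjoint sets $P,Q\subset[N]\setminus[h]$ of sizes $a,b$. Let $\Pi$ consist of the types on $P\cup Q$ and the values of $\omega$ on the pairs in $P\cup Q$ which meet $P$. For $i\in[h]$, put $\zeta_i=(\omega_{iw})_{w\in P}$ and $z_i=(x_i,\zeta_i)$. Define
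\[
f(a,b)=\Ent(\zeta_1\mid\Pi,x_1),\qquad e(a,b)=\Ent(\omega_{12}\mid\Pi,z_1,z_2).
\]
Then $f$ is nonincreasing in $b$ and at most $a\ln h$, while $e$ is nonincreasing in $a$ and at most $\ln h$. Average over multiples $a$ and $b$ of $h$ with $0\le a<h^5$ and $0\le b<h^9$. By telescoping, some such choice satisfies
\begin{equation}\label{eq:pins}
h\big(f(a,b)-f(a,b+h)\big)+\tbinom h2\big(e(a,b)-e(a+h,b)\big)\le2h^{-2}\ln h.
\end{equation}
Fix this choice. Write $x,\zeta,\omega$ for the collections of these variables on $[h]$. By the chain rule and permutation invariance,
\begin{equation}\label{eq:chain}
\Ent(\zeta\mid\Pi,x)\ge hf(a,b+h),\qquad\Ent(\omega\mid\Pi,x,\zeta)\ge\tbinom h2e(a+h,b).
\end{equation}
Here we bound the term of $\zeta_i$ by moving $[h]\setminus\{i\}$ into $Q$, and the term of $\omega_{ij}$ by moving $[h]\setminus\{i,j\}$ into $P$. Both moves only add to the conditioning.

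There are at least $h^{16}/2$ disjoint $h$-sets outside $P\cup Q$. Their types are independent of each other and of the types in $\Pi$, and the rest of $\Pi$ has entropy at most $a(a+b)\ln h\le2h^{14}\ln h$. Similarly, there are at least $N^2/4$ pairs outside $P\cup Q$. Their tags are independent of each other and of all types, and the values of $\omega$ on all pairs meeting $P$ have entropy at most $aN\ln h$. Superadditivity and permutation invariance give
\begin{equation}\label{eq:inputs}
\MI(x;\Pi)\le4h^{-2}\ln h,\qquad\MI(y_{12};\Pi,z_1,z_2)\le4h^{-12}\ln h.
\end{equation}

Now consider the following \emph{model} for $(\Pi,x,\zeta,\omega)$. Draw $\Pi$ from its true law, and draw types and tags on $[h]$ uniformly. Draw each $\zeta_i$ independently from its true law given $(\Pi,x_i)$. Then draw each $\chi_{ij}$ independently from its true law given $(\Pi,z_i,z_j,y_{ij})$. When a condition has probability zero, use the uniform law. These conditional laws do not depend on the indices, and the last is symmetric in $z_i$ and $z_j$. The relative entropy of the true law with respect to the model equals
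\[
\MI(x;\Pi)+\big[hf(a,b)-\Ent(\zeta\mid\Pi,x)\big]+\big[\tbinom h2e(a,b)-\Ent(\omega\mid\Pi,x,\zeta)\big]+\tbinom h2\MI(y_{12};\Pi,z_1,z_2).
\]
By \eqref{eq:pins}--\eqref{eq:inputs} this is $O(h^{-2}\ln h)$. By Pinsker's inequality, we can fix a value of $\Pi$ for which the model is bad with probability at least $3/4$.

Let $\Omega=X\times[h^3]$. Using the same conditional laws, give each element of $\Omega$ an independent value of $\zeta$, and then give each member of $\binom\Omega2\times Y$ an independent color. With probability at least $1-1/h$, a sample has distinct second coordinates. Given this event, and averaged over the coloring, it is distributed exactly as the model. So for some coloring, a sample has distinct elements and is bad with probability at least $1/2$.
\end{proof}

\subsection{The tree}

Both of our schemes use the following types. The parameters are positive integers $B,M,S$ and $1/\kappa$. Put $D_j=MS$ for $j<B$, and $D_B=MS/\kappa$.

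We define a rooted tree of depth $B$. A node $\lambda$ of depth $j<B$ has $MS$ \emph{slots} $(\lambda,a,i)$, where $a\in[M]$ and $i\in[S]$. It has a child $(\lambda,a,i,d)$ for each slot and each \emph{symbol} $d\in[D_{j+1}]$, and $a$ is the \emph{digit} of this child. The word of digits along the path from the root to a node $\sigma$ is denoted by $w(\sigma)$. A node is \emph{below $(\lambda,a)$} if it is a child of $\lambda$ with digit $a$, or a descendant of such a child.

A \emph{type} assigns a symbol to every slot. Every type \emph{contains} the root, and it contains $(\lambda,a,i,d)$ if it contains $\lambda$ and assigns $d$ to $(\lambda,a,i)$. In a blow-up $\Omega$, let $\Omega_\lambda$ be the set of elements whose type contains $\lambda$, and let $\mu_\lambda$ be the uniform probability measure on $\Omega_\lambda$. Under $\mu_\lambda$, the symbols in all slots not used by the path to $\lambda$ are independent and uniform.

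The next lemma says that a large set keeps its measure when we move to a random descendant. The argument is familiar from pointer chasing in communication complexity; see \cite{NW}.

\begin{lemma}\label{lem:descend}
Let $\lambda$ have depth $j<j'\le B$, let $a\in[M]$, and let $U\subset\Omega_\lambda$ be nonempty. Put $\rho_U(\sigma)=\mu_\sigma(U)/\mu_\lambda(U)$. If $\sigma$ is a uniformly random node of depth $j'$ below $(\lambda,a)$, then
\[
\E|\rho_U(\sigma)-1|\le\sqrt{2\ln(1/\mu_\lambda(U))/S}.
\]
\end{lemma}

\begin{proof}
A \emph{route} is a sequence of $j'-j$ elements of $[M]\times[S]$ whose first digit is $a$. Starting from $\lambda$, a route $\tau$ and the symbols of an element $u\in\Omega_\lambda$ determine a node $\sigma_\tau(u)$ of depth $j'$. Under $\mu_\lambda$, this node is uniform among the nodes reached by $\tau$. If instead $u$ is uniform in $U$, its law has density $\rho_U$ with respect to that uniform law.

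Group the routes into classes of $S$ which differ only in the first slot. The routes of a class read disjoint sets of slots, so their nodes are independent under $\mu_\lambda$. By superadditivity, the relative entropies of their laws, for $u$ uniform in $U$, sum to at most $\ln(1/\mu_\lambda(U))$. Now apply Pinsker's inequality to each route and average using Jensen's inequality.
\end{proof}

\section{Two colors}\label{sec:two}

In this section $n$ is sufficiently large, and
\[
B=n,\qquad M=n^2,\qquad S=n^{12},\qquad\kappa=1,\qquad D=MS,\qquad L=n^5.
\]
Every non-leaf $\lambda$ has $D^2$ children $\lambda'$, each satisfying $|\Omega_{\lambda'}|=|\Omega_\lambda|/D$.

\subsection{Pure pairs and holes}

Let $\com(u,v)$ be the number of nodes contained in the types of both $u$ and $v$. The pair is \emph{crowded} if $\com(u,v)>L$. In particular, pairs of equal type are crowded. Fix an enumeration of the nodes, and let $Y=[L]\times[M]$. If a pair is not crowded and has an $i$th common node $\sigma$, the tag $(i,a)$ gives it the label $w(\sigma)a$. We call this the \emph{option} $(\sigma,a)$ of the pair. In all other cases the rule returns a non-edge. Labels are ordered lexicographically.

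Fix a $2$-coloring of a blow-up $\Omega$, so that every option of every pair has a color. We write $\bar c$ for the color other than $c$.

\begin{lemma}\label{lem:crowded}
The sum of $\com(u,v)$ over the crowded pairs $(u,v)\in\Omega^2$ is at most $e^{-n^3/5}|\Omega|^2$.
\end{lemma}

\begin{proof}
The common nodes of two independent uniform types form a branching process with offspring distribution $\mathrm{Bin}(D,1/D)$, stopped at depth $n$. Let $\tau=1/(4n^2)$, and let $\theta_k=\ln\E e^{\tau N_k}$, where $N_k$ counts the common nodes of depth at most $k$. Then $\theta_0=\tau$ and $\theta_{k+1}\le\tau+e^{\theta_k}-1$. Since $e^x-1\le x+x^2$ on $[0,1]$, induction gives $\theta_k\le2(k+1)\tau$ for $k\le n$. So $\E e^{\tau N_n}\le2$, and $\E[N_n\mathbf 1_{N_n>L}]\le2Le^{-\tau L}\le e^{-n^3/5}$.
\end{proof}

\begin{definition}
A pair $(u,v)\in\Omega_\sigma^2$ is \emph{$c$-pure at $\sigma$} if it is not crowded and its options $(\sigma,a)$, $a\in[M]$, all have color $c$. Let $J_\lambda^c(U,V)$ be the number of triples $(u,v,\sigma)$ such that $\sigma$ is $\lambda$ or a descendant of $\lambda$, $u\in U\cap\Omega_\sigma$, $v\in V\cap\Omega_\sigma$, and $(u,v)$ is not $c$-pure at $\sigma$. For nonempty $U,V\subset\Omega_\lambda$, the \emph{impurity} is
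\[
\imp_\lambda^c(U,V)=\frac{J_\lambda^c(U,V)}{|U||V|}.
\]
\end{definition}

Summing over the children $\lambda'$ of $\lambda$, we have
\begin{equation}\label{eq:children}
\sum_{\lambda'}J_{\lambda'}^c(U,V)\le J_\lambda^c(U,V).
\end{equation}
Let $G^c_{\lambda,a}$ be the graph on $\Omega_\lambda$ formed by the pairs having an option $(\sigma,a')$ of color $c$ with $\sigma$ below $(\lambda,a)$. The label of such an option begins with $w(\lambda)a$.

\begin{definition}\label{def:hole}
Fix a color $c$, a real $\delta\in(0,1]$ and an integer $s\ge1$. An \emph{$a$-hole} in $U\subset\Omega_\lambda$ is a pair $(A,A')$ of subsets of $U$, each of size $\lceil\delta^s|U|/(8n)\rceil$, whose density in $G^c_{\lambda,a}$ is less than $\delta$. For each $\lambda$, $U$ and $a$, fix a maximal family of $a$-holes in which the sets $A\cup A'$ are pairwise disjoint, and let $C_a(U)$ be the union of these sets. The digit $a$ \emph{splits} $U$ if $|C_a(U)|\ge|U|/(2n)$.
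\end{definition}

Every $a$-hole meets $C_a(U)$. If $a$ splits $U$ and $(A,A')$ is chosen uniformly from the fixed family, then for every $u\in U$,
\begin{equation}\label{eq:hole}
\E\frac{\mathbf 1[u\in A]}{|A|}\le\frac{4n}{|U|},
\end{equation}
and likewise for $A'$.

\begin{lemma}\label{lem:greedy}
Let $T\le n$ and $s=\lceil n/T\rceil$. Suppose that $W_1,\dots,W_T\subset\Omega_\lambda$ have $\mu_\lambda$-measure at least $\alpha$, and that $\imp_\lambda^c(W_g,W_{g'})\le n^{-3}$ for $g\ne g'$. Suppose also that either $T=n$, or each $W_g$ is split by at most $M/(2T)$ digits. Then, for every edge-ordering $H$ of $K_n$, the potential copies of $H$ in color $c$ support an $(8\delta^{-s}D^n/\alpha)$-spread distribution.
\end{lemma}

\begin{proof}
Give the edges $ij$ of $H$ distinct digits $a_{ij}$ which increase in the order of $H$. If $T<n$, use only digits which split none of the sets $W_g$; there are at least $M/2\ge\binom n2$ of these. Divide $V(H)$ into $T$ groups of size at most $s$. We embed the groups in turn, placing group $g$ in $W_g$.

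To form the candidate set of a vertex $i$ of group $g$, delete from $W_g$:
\begin{itemize}
\item the sets $C_{a_{ij}}(W_g)$, for the other vertices $j$ of the group;
\item the elements which fail to be $c$-pure at $\lambda$ with more than a $1/(8n)$ fraction of some other $W_{g'}$;
\item the elements which fail to be $c$-pure at $\lambda$ with the image of a vertex from an earlier group.
\end{itemize}
The first deletion removes at most half of $W_g$. The second removes at most a fraction $8nT/n^3\le1/8$, by Markov's inequality. The third removes at most $1/8$, because the second deletion was made for the earlier groups. So at least $|W_g|/4$ candidates remain.

Embed the group one vertex at a time. Choose the image of $i$ uniformly among its candidates which, for every later $j$ in the group, are adjacent in $G^c_{\lambda,a_{ij}}$ to at least a $\delta$ fraction of the candidates of $j$. Then restrict the candidates of each such $j$ to these neighbors. Candidate sets always have size at least $\delta^s|W_g|/4$. Each $j$ excludes fewer than $\delta^s|W_g|/(8n)$ candidates of $i$, since otherwise averaging over subsets would give an $a_{ij}$-hole disjoint from $C_{a_{ij}}(W_g)$. Every image is therefore uniform, given the earlier ones, on a set of size at least $\delta^s|W_g|/8\ge\delta^s\alpha D^{-n}|\Omega|/8$. This gives the spread bound.

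Each pair $ij$ has an option of color $c$ whose label begins with $w(\lambda)a_{ij}$. Inside a group this holds by the definition of $G^c_{\lambda,a_{ij}}$, and between groups it holds by purity. So the images form a potential copy of $H$.
\end{proof}

\subsection{Switching colors}

The next lemma turns a nearly pure multipartite structure in one color into one in the other color. The loss in measure decreases with the number of parts we start from.

\begin{lemma}\label{lem:switch}
Let $1\le T\le n^{1/4}$ and $1\le\ell\le\lceil\log n\rceil$ be integers, let $\alpha\ge e^{-n^{3/2}}$, and put $\alpha'=\alpha n^{-200\ell^2n/T}$. Let $\lambda_0$ have depth at most $n/2$. Suppose $V_1,\dots,V_T\subset\Omega_{\lambda_0}$ have $\mu_{\lambda_0}$-measure at least $\alpha$ and pairwise impurities $\imp^c_{\lambda_0}$ at most $n^{-7\ell}$. Then one of the following holds.
\begin{enumerate}
\item[(i)] For every edge-ordering of $K_n$, its potential copies in color $c$ support a $(D^n/\alpha'^2)$-spread distribution.
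\item[(ii)] There are a descendant $\lambda$ of $\lambda_0$, at most $n^{2/3}$ levels deeper, and $2^\ell$ subsets of $\Omega_\lambda$ with $\mu_\lambda$-measure at least $\alpha'$ and pairwise impurities $\imp_\lambda^{\bar c}$ at most $n^{-60\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Definition~\ref{def:hole} with the color $c$, $\delta=n^{-80\ell}$ and $s=\lceil n/T\rceil$. We run a random process with a current node $\lambda$ and $T$ indexed families of subsets of $\Omega_\lambda$. Each set $U$ has a \emph{rank} $k(U)\le\ell$, and is \emph{unfinished} if $k(U)<\ell$. Initially $\lambda=\lambda_0$, and family $g$ consists of $V_g$, with rank $0$.

The process stops in \emph{state (i)} if every family has an unfinished set which is split by at most $M/(2T)$ digits. It stops in \emph{state (ii)} if some family has no unfinished set. Otherwise it makes the following step, up to a limit of $\lfloor n^{2/3}\rfloor$ steps.
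\begin{enumerate}
\item Choose a uniformly random digit $a$. Replace each unfinished set $U$ split by $a$ with the two sides of a uniformly random hole from its fixed family, independently for different sets. Both sides get rank $k(U)+1$.
\item Choose a uniformly random child $\lambda'$ of $\lambda$ with digit $a$. If $\rho_A(\lambda')<1-1/n$ for some current set $A$, \emph{abort}. Otherwise intersect all sets with $\Omega_{\lambda'}$ and move to $\lambda'$.
\end{enumerate}

\emph{Sizes.} There are never more than $T2^\ell\le n^2$ sets. As $s\le2n/T$, each has measure at least $\alpha(\delta^s/8n)^\ell(1-1/n)^n\ge\alpha'$ at the current node. In particular, each has at least $e^{-n^2}|\Omega|$ elements. By Lemma~\ref{lem:descend} and Markov's inequality, the process aborts with probability at most $n\cdot n^2\cdot n\sqrt{2n^2/S}=o(1)$.

\emph{Duration.} Let $\Phi_g$ be the sum of $4^{-k(U)}$ over the unfinished sets of family $g$. Splitting a set at least halves its contribution. Whenever a step is made, there is a family in which every unfinished set is split with probability more than $1/(2T)$. So each step multiplies $\prod_g\Phi_g$ by at most $1-1/(4T)$ in expectation. Outside state (ii), the product is at least $4^{-\ell T}$. The probability of reaching the step limit in neither state is thus at most $4^{\ell T}\exp(-\lfloor n^{2/3}\rfloor/(4T))=o(1)$.

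\emph{Impurities.} After $j$ steps, let
\[
\Psi_j=(1-1/n)^{2j}\sum_{\{U,U'\}}(8n)^{-k(U)-k(U')}\imp_\lambda^c(U,U'),
\]
where the sum is over pairs of sets in different families. Define $\Psi'_j$ in the same way, with $\bar c$ in place of $c$ and the sum over pairs of distinct members of the same family. Both are set to $0$ upon an abort, and are kept constant after stopping.

If a step does not abort, then for either color and any two sets $A,A'$ present after its first half,
\begin{equation}\label{eq:step}
(1-1/n)^2\imp_{\lambda'}(A\cap\Omega_{\lambda'},A'\cap\Omega_{\lambda'})\le D^2\frac{J_{\lambda'}(A,A')}{|A||A'|}.
\end{equation}
Suppose $A$ and $A'$ come from different sets $U$ and $U'$. For fixed $\lambda'$, average the right side over the holes. By \eqref{eq:hole}, the result is at most $D^2J_{\lambda'}(U,U')/(|U||U'|)$, times a factor $4n$ for each of $U,U'$ that was split. A split set has two successors, so these factors are cancelled by the weights $(8n)^{-k}$. Since $\lambda'$ is uniform among the $D^2$ children, \eqref{eq:children} shows that the expected contribution of $\{U,U'\}$ does not increase. In particular, $\E\Psi_j\le\Psi_0\le T^2n^{-7\ell}$.

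The sum $\Psi'$ also gains a term for each new hole $(A,A')$. An uncrowded pair which is not $\bar c$-pure at a common node below $(\lambda,a)$ is an edge of $G^c_{\lambda,a}$. Hence, by Lemma~\ref{lem:crowded},
\[
\sum_{\lambda'\text{ with digit }a}J^{\bar c}_{\lambda'}(A,A')\le L\delta|A||A'|+e^{-n^3/5}|\Omega|^2\le2L\delta|A||A'|.
\]
There are $D^2/M$ children with digit $a$, so by \eqref{eq:step} the new term has expectation at most $2ML\delta$. Therefore $\E\Psi_j'\le n\cdot n^2\cdot2ML\delta=2n^{10}\delta$.

By Markov's inequality, some run stops in state (i) or (ii) with $\Psi\le10T^2n^{-7\ell}$ and $\Psi'\le20n^{10}\delta$. Note that $(1-1/n)^{-2j}\le16$ and $(8n)^{2\ell}\le n^{3\ell}$.

In state (i), sets in different families have impurity $\imp^c_\lambda$ at most $160T^2n^{-4\ell}\le n^{-3}$. Lemma~\ref{lem:greedy} gives conclusion (i), because $8\delta^{-s}\le1/\alpha'$. In state (ii), some family has $2^\ell$ sets, with pairwise impurities $\imp^{\bar c}_\lambda$ at most $320n^{10+3\ell}\delta\le n^{-60\ell}$. This is conclusion (ii).
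\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $u(n;2)$ is nondecreasing and $u(1;2)=1$, we may assume $n$ is large. Let $\ell_0=0$, let $\ell_1<\dots<\ell_{k-1}$ be the powers of two $1,2,4,\dots$ not exceeding $\frac14\log n$, and let $\ell_k=\lceil\log n\rceil$. Then $k=O(\log\log n)$, and $\ell_{i+1}\le8\ell_i$ for $1\le i<k$.

Start at the root with the single set $\Omega$ and either color. For $i=1,\dots,k$, apply Lemma~\ref{lem:switch} with $T=2^{\ell_{i-1}}$ and $\ell=\ell_i$, exchanging the colors after each application. As $60\ell_i\ge7\ell_{i+1}$, conclusion (ii) of one application gives the impurity bound needed for the next. The depth never exceeds $kn^{2/3}\le n/2$. All measures are at least $n^{-O(n)}$, because
\[
\sum_{i=1}^k\frac{\ell_i^2}{2^{\ell_{i-1}}}\le1+\sum_{j\ge1}\frac{64j^2}{2^j}=O(1).
\]
So the hypotheses hold each time. If conclusion (i) never occurs, we finish with at least $n$ sets whose pairwise impurities in one color are at most $n^{-3}$. We then apply Lemma~\ref{lem:greedy} with $T=n$ and $\delta=1$.

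In either case there is a color in which every edge-ordering of $K_n$ has an $n^{O(n)}$-spread distribution of potential copies. As $|Y|=n^7$, Lemma~\ref{lem:transfer} gives a host on $n^{O(n)}$ vertices. Every edge-ordered graph on $n$ vertices is contained in an edge-ordering of $K_n$, so this host is $(n,2)$-Ramsey universal.
\end{proof}

\section{More than two colors}\label{sec:multi}

Let $F$ have vertex set $[n]$ and $m\ge2$ edges. Then $3\le n\le r(F;q)$, and $q<\binom{r(F;q)}2$, as otherwise all edges could get different colors. Let $R$ be the maximum of $r(F;q)^2$ and a large absolute constant. Then $R\ge\max(n^2,q)$ and $R\le r(F;q)^{O(1)}$. Put
\[
B=n+2,\quad M=R^2,\quad S=R^{360},\quad\kappa=R^{-4},\quad\delta=R^{-11},\quad\gamma=\delta^6,\quad t=2n/\gamma,\quad\eta=R^{-9}.
\]
The scheme in this section has a single tag. Two types are adjacent if they contain exactly one common leaf $\pi$, and the label is then $w(\pi)$, ordered lexicographically. Fix a $q$-coloring of a blow-up $\Omega$, and let $\Gamma$ be the resulting colored graph on $\Omega$.

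\begin{lemma}\label{lem:leaves}
Let $u,v$ be independent uniform elements of $\Omega_\lambda$.
\begin{enumerate}
\item[(i)] If $\lambda$ is not a leaf, the expected number of common leaves descending from $\lambda$ is $\kappa$, and the expected total number of common leaves is at most $B\kappa$.
\item[(ii)] If $\lambda$ is a leaf, the expected number of other common leaves is at most $B\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
A node of depth $j<B$ has $\prod_{i>j}MSD_i$ descendant leaves. Each is common to two independent elements containing that node with probability $\prod_{i>j}D_i^{-2}$. The product of these quantities is $\kappa$.

Any other leaf branches from the path to $\lambda$ at a proper ancestor $\sigma$. If it uses the same slot of $\sigma$ as that path, it is not common. If it uses another slot, it is common with the same probability as for two independent elements of $\Omega_\sigma$. So each proper ancestor contributes at most $\kappa$.
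\end{proof}

For a non-leaf $\lambda$, let $\Gamma_{\lambda,a,c}$ be the graph on $\Omega_\lambda$ formed by the edges of $\Gamma$ of color $c$ whose common leaf is below $(\lambda,a)$. Let $\overline\Gamma$ be the complement of $\Gamma$.

Working down from the root, we choose a partition $\cK_\lambda$ of $\Omega_\lambda^R$ into cylinders. Start from the restriction of the parent's partition, or from the trivial partition at the root. Apply Lemma~\ref{lem:reg} to the $qM+1\le R^4$ graphs $\Gamma_{\lambda,a,c}$ and $\overline\Gamma[\Omega_\lambda]$. Then
\begin{equation}\label{eq:size}
\log|\cK_\lambda|\le B(t+2)R^6\gamma^{-4}\le R^8\gamma^{-5}=R^{338}.
\end{equation}

For $I\subset[R]$, consider the following \emph{experiment $I$ at $\lambda$}. Choose a uniformly random leaf $\pi$ descending from $\lambda$. Independently choose $u_i$ uniformly from $\Omega_\pi$ for $i\in I$, and from $\Omega_\lambda$ for $i\notin I$. Let $K\in\cK_\lambda$ be the cylinder containing $(u_1,\dots,u_R)$. In experiment $\emptyset$, the leaf and the cylinder are independent, and $K$ is chosen with probability $\mu(K):=|K|/|\Omega_\lambda|^R$.

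\begin{lemma}\label{lem:mix}
The laws of $(\pi,K)$ in experiments $I$ and $\emptyset$ have total variation distance at most $\eta$.
\end{lemma}

\begin{proof}
For $K=U_1\times\dots\times U_R$, the ratio of the two probabilities of $(\pi,K)$ is $\prod_{i\in I}\rho_{U_i}(\pi)$. Nonnegative reals satisfy $1-\prod\rho_i\le\sum|1-\rho_i|$. By Lemma~\ref{lem:descend} and $\mu_\lambda(U_i)\ge\mu(K)$, the distance is at most
\[
R\sum_K\mu(K)\sqrt{2\ln(1/\mu(K))/S}\le R\sqrt{2\ln|\cK_\lambda|/S}\le\eta,
\]
where we used Jensen's inequality and \eqref{eq:size}.
\end{proof}

Let $K=U_1\times\dots\times U_R\in\cK_\lambda$. Call $K$ \emph{clean} if all its pairs are $(t,\gamma)$-stable in the $qM+1$ graphs above and have density at least $1/2$ in $\overline\Gamma$. For an injection $\varphi:[n]\to[R]$ and a color $c$, let $A_\lambda(K,\varphi,c)$ be the set of digits $a$ such that $(U_{\varphi(i)},U_{\varphi(i')})$ has density at least $\delta$ in $\Gamma_{\lambda,a,c}$ for every edge $ii'$ of $F$. The following lemma is the main step.

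\begin{lemma}\label{lem:rich}
There are a non-leaf $\lambda$, an injection $\varphi$ and a color $c$ such that the clean cylinders $K\in\cK_\lambda$ with $|A_\lambda(K,\varphi,c)|\ge m$ have total measure at least $R^{-n-2}$.
\end{lemma}

\begin{proof}
Choose a uniformly random leaf $\pi$, with path $\lambda_0,\dots,\lambda_B=\pi$ and digits $a_1,\dots,a_B$. Choose $u_1,\dots,u_R$ independently and uniformly from $\Omega_\pi$. For $j<B$, let $K_j\in\cK_{\lambda_j}$ be the cylinder containing this tuple. Given $\lambda_j=\lambda$, this is experiment $[R]$ at $\lambda$. Since the partitions are nested, $(\lambda_j,K_j)$ determines $(\lambda_i,K_i)$ and $a_{i+1}$ for all $i<j$. We show that each of the following four statements fails with probability $O(1/R)$. Recall that $B^2=O(R)$.

\smallskip
\emph{(1) The elements $u_1,\dots,u_R$ form a clique in $\Gamma$, all of whose edges have common leaf $\pi$.} By Lemma~\ref{lem:leaves}(ii), this fails with probability at most $R^2B\kappa$.

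\smallskip
\emph{(2) Every $K_j$ is clean.} Two elements with no common leaf are distinct and adjacent in $\overline\Gamma$. By Lemma~\ref{lem:leaves}(i) and Markov's inequality, the cylinders of $\cK_\lambda$ which are not clean have measure at most $\gamma+R^2B\kappa$. By Lemma~\ref{lem:mix}, the statement fails with probability at most $B(\gamma+R^2B\kappa+\eta)$.

\smallskip
\emph{(3) Every $(\lambda_j,K_j)$ is fair, meaning that $\Pr[a_{j+1}=a\mid\lambda_j,K_j]\le2/M$ for all $a$.} Condition on $\lambda_j$, and let $\beta$ be the probability of unfairness. Select an offending digit for each unfair cylinder. The event that $K_j$ is unfair and $a_{j+1}$ is its selected digit has probability at least $2\beta/M$. In experiment $\emptyset$ it has probability at most $(\beta+\eta)/M$. Lemma~\ref{lem:mix} gives $\beta\le(M+1)\eta$. Now sum over $j$.

\smallskip
\emph{(4) Whenever $u_iu_{i'}$ is an edge of $\Gamma_{\lambda_j,a,c}$, the factors of $K_j$ indexed by $i$ and $i'$ have density at least $\delta$ in that graph.} Fix $j,i,i'$ and $\lambda_j=\lambda$, and first consider experiment $\{i,i'\}$ at $\lambda$. By the computation in Lemma~\ref{lem:leaves}, a tuple in which $u_i$ and $u_{i'}$ have exactly one common leaf descending from $\lambda$ has probability $\kappa^{-1}|\Omega_\lambda|^{-R}$. For each $a$ and $c$, the offending tuples make up at most a $\delta$ fraction of $\Omega_\lambda^R$. So in this experiment the failure probability is at most $qM\delta/\kappa\le R^{-4}$.

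Given $(\pi,K)$, the pair $(u_i,u_{i'})$ has the same law in experiments $\{i,i'\}$ and $[R]$: it is uniform on $(U_i\cap\Omega_\pi)\times(U_{i'}\cap\Omega_\pi)$. By Lemma~\ref{lem:mix}, statement (4) fails with probability at most $BR^2(R^{-4}+2\eta)$.

\smallskip
Suppose (1)--(4) hold. As $R\ge r(F;q)$, the clique in (1) contains a monochromatic copy of $F$. Let $\varphi$ be its position and $c$ its color. By (4),
\[
a_{j+1}\in A_{\lambda_j}(K_j,\varphi,c)\qquad\text{for every }j<B.
\]
For fixed $\varphi$ and $c$, let $\mathcal E_j$ be the event that $(\lambda_j,K_j)$ is fair, $|A_{\lambda_j}(K_j,\varphi,c)|<m$, and $a_{j+1}\in A_{\lambda_j}(K_j,\varphi,c)$. Then $\Pr[\mathcal E_j\mid\lambda_j,K_j]\le2m/M\le1/R$, and $(\lambda_j,K_j)$ determines the earlier events. Hence the probability that $\mathcal E_0,\dots,\mathcal E_{B-1}$ all hold for some $\varphi$ and $c$ is at most $qR^nR^{-B}\le1/R$.

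Call a cylinder \emph{rich} if it is clean and one of its sets $A_\lambda(K,\varphi,c)$ has at least $m$ elements. We have shown that some $K_j$ is rich with probability at least $1/2$. So there are $j$ and $\lambda$ with $\Pr[K_j\text{ is rich}\mid\lambda_j=\lambda]\ge1/(2B)$. By Lemma~\ref{lem:mix}, the rich cylinders of $\cK_\lambda$ have measure at least $1/(2B)-\eta\ge1/R$. There are at most $R^{n+1}$ pairs $(\varphi,c)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $\lambda,\varphi,c$ from Lemma~\ref{lem:rich}, and let $H$ be any edge-ordering of $F$. Choose one of the cylinders $K=U_1\times\dots\times U_R$ given by that lemma, with probability proportional to $\mu(K)$. Give the edges $ij$ of $H$ distinct digits $a_{ij}\in A_\lambda(K,\varphi,c)$ which increase in the order of $H$. Apply Lemma~\ref{lem:count} to $U_{\varphi(1)},\dots,U_{\varphi(n)}$, using the graph $\Gamma_{\lambda,a_{ij},c}$ for an edge $ij$ and $\overline\Gamma$ for a non-edge.

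The resulting tuple $(v_1,\dots,v_n)$ is a potential copy of $H$ in color $c$, since the label of each edge $v_iv_j$ begins with $w(\lambda)a_{ij}$. For nonempty $I\subset[n]$,
\begin{align*}
\Pr[v_i=w_i\text{ for all }i\in I]
&\le2R^{n+2}\sum_{K\in\cK_\lambda}\mu(K)\prod_{i\in I}\frac{(2/\delta)^n\,\mathbf 1[w_i\in U_{\varphi(i)}]}{|U_{\varphi(i)}|}\\
&\le2R^{n+2}\left(\frac{(2/\delta)^n}{|\Omega_\lambda|}\right)^{|I|}.
\end{align*}
The last step holds because choosing $K$ with probability $\mu(K)$, and then a uniform point of $K$, gives a uniform point of $\Omega_\lambda^R$. As $|\Omega|/|\Omega_\lambda|\le(MS)^{n+1}=R^{362(n+1)}$ and $n\ge3$, this distribution is $R^{500n}$-spread.

The color $c$ does not depend on $H$. Lemma~\ref{lem:transfer}, applied to the family of all edge-orderings of $F$, gives the required graph on $R^{O(n)}=r(F;q)^{O(n)}$ vertices.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

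\subsection{The remaining gap for three or more colors}

For fixed $q\ge3$ we have $2^{\Omega(n\log n)}\le u(n;q)\le2^{O(n^2)}$, and we were not able to close this gap. The proof of Theorem~\ref{thm:multi} loses a factor $R^{\Theta(n)}$ in two places: the tree has $n+2$ levels, each of cost polynomial in $R$, and the density threshold $\delta$ is a negative power of $R$. The proof of Theorem~\ref{thm:two} avoids both losses, but it relies on a hole in one color being nearly pure in the other. We expect the lower bound to be correct.

\begin{conjecture}
For every fixed $q\ge3$, we have $u(n;q)=2^{\Theta(n\log n)}$.
\end{conjecture}

\subsection{A single edge-ordered graph}

The lower bound on $u(n;q)$ counts edge-orderings, so it says nothing about an individual graph $H$. Our results do not decide whether $r_{\edge}(H;2)\le2^{O(n)}$ for every $H$ on $n$ vertices, a question raised in \cite{BV,FL}.

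\begin{thebibliography}{99}
\small
\bibitem{Aldous} D. J. Aldous, Representations for partially exchangeable arrays of random variables, \emph{J. Multivariate Anal.} 11 (1981), 581--598.
\bibitem{BG} M. Balko and J. Gli\v si\'c, On edge-ordered Ramsey numbers of hypergraphs, arXiv:2610.39653.
\bibitem{BV} M. Balko and M. Vizer, Edge-ordered Ramsey numbers, \emph{European J. Combin.} 87 (2020), 103100.
\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow, Quantum de Finetti theorems under local measurements with applications, \emph{Proc. STOC 2013}.
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, On two problems in graph Ramsey theory, \emph{Combinatorica} 32 (2012), 513--535.
\bibitem{DLR} R. A. Duke, H. Lefmann and V. R\"odl, A fast approximation algorithm for computing the frequencies of subgraphs in a given graph, \emph{SIAM J. Comput.} 24 (1995), 598--620.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.
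\bibitem{FL} J. Fox and R. Li, On edge-ordered Ramsey numbers, \emph{Random Structures Algorithms} 57 (2020), 1174--1204; arXiv:1906.08234.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.
\bibitem{HN} J. Hubi\v cka and J. Ne\v set\v ril, All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms), \emph{Adv. Math.} 356 (2019), 106791.
\bibitem{KPR} Y. Kohayakawa, H. J. Pr\"omel and V. R\"odl, Induced Ramsey numbers, \emph{Combinatorica} 18 (1998), 373--404.
\bibitem{NW} N. Nisan and A. Wigderson, Rounds in communication complexity revisited, \emph{SIAM J. Comput.} 22 (1993), 211--219.
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA 2012}.
\bibitem{Sudakov} B. Sudakov, A conjecture of Erd\H{o}s on graph Ramsey numbers, \emph{Adv. Math.} 227 (2011), 601--609.
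\end{thebibliography}

\end{document}
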